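# Statistical Mechanics of On-Line Learning with Matrix Learning Rates in Perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among on-line rules that move the weights of a large perceptron along the current example, the best has generalization error $0.883/t$ after $tN$ examples. This is twice the error of optimal batch learning. We solve the optimisation problem for a much wider class of on-line rules, which carry matrices as well as vectors but store no examples. The new results are: (i) an exact macroscopic law for the Bayesian on-line rule with a full or block-diagonal covariance matrix, for Gaussian and for binary inputs; (ii) a proof, for Gaussian inputs, that no rule in the class does better at any time; and (iii) a closed expression for the asymptotic error, which equals $0.597/t$ for a full matrix. Earlier work is discussed in the final section, and technical lemmas are collected in an appendix.

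## 1 Introduction

### 1.1 On-Line Learning and Its Known Limits

A teacher with weight vector $B$, drawn uniformly from the unit sphere in $\mathbb R^N$, answers a question $\xi$ with $\sigma=\mathrm{sgn}(y)$, where $y=B\cdot\xi$. The questions are independent. They are either *Gaussian* (standard normal) or *binary* (uniform on $\{-1,1\}^N$).

The generalization error $E(J)$ of a student $J$ is the probability that $\mathrm{sgn}(J\cdot\xi)\ne\sigma$ on a fresh question. Time $t$ refers to the state after $\lfloor tN\rfloor$ examples. We take $N\to\infty$ at fixed $t$, and statements about large $t$ concern the resulting curves.

Mace and Coolen [1] derive macroscopic equations for rules of the form $\Delta J=N^{-1}\eta\sigma\mathcal F\,\xi$, and optimise the function $\mathcal F$. Their summary ends with two lower bounds: $0.88/t$ for on-line learning and $0.44/t$ for any kind of learning. The first depends on each weight change being parallel to $\xi$. We ask what replaces it when the student may multiply $\xi$ by matrices that it also learns on-line.

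### 1.2 A Rule with a Matrix Learning Rate

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put

$$\lambda(u)=\frac{\phi(u)}{\Phi(u)},\qquad b(u)=\lambda(u)\,[\lambda(u)+u]\in(0,1).$$

Divide the coordinates into $K$ equal blocks with projectors $P_1,\dots,P_K$, where $K$ is fixed. Write

$$\kappa=1/K,\qquad [X]=\sum_kP_kXP_k,\qquad \mathrm{tr}=N^{-1}\mathrm{Tr}.$$

The *filter* starts from $J=0$ and $\Sigma=\mathbb 1$. For each example it computes

$$x=J\cdot\xi,\qquad s=\frac{\xi\cdot\Sigma\xi}{N},\qquad u=\frac{\sigma x}{\sqrt s},\qquad f=\frac{\sigma\lambda(u)}{\sqrt s},\qquad h=\frac{b(u)}{s},$$

and makes the changes

$$\Delta J=\frac fN\,\Sigma\xi,\qquad \Delta\Sigma=-\frac hN\,[\Sigma\xi\xi^T\Sigma].\tag{1}$$

The example is then discarded. Memory and work per example are $O(N^2/K)$. Since $hs<1$, we always have $0\prec\Sigma\preceq\mathbb 1$. For $K=1$ this is the Bayesian on-line algorithm of Opper, also called assumed-density filtering.

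### 1.3 A Preview

For $0<p\le1$ let $\langle F\rangle_p$ be the mean of $2\Phi(u)F(u)$ over a centred Gaussian $u$ of variance $(1-p)/p$. Define

$$H_\kappa(p,q)=\Big\langle\frac{b}{p-\kappa b\,(p-q)}\Big\rangle_p .\tag{2}$$

We will prove that the error of the filter converges to $E_\kappa(t)=\pi^{-1}\arcsin\sqrt{v(t)}$, where

$$\frac1{v(t)}=1+\int_0^t dt'\;H_\kappa\big(v(t'),v(t)\big).\tag{3}$$

For $\kappa=0$, equation (3) reads $dv/dt=-v\langle b\rangle_v$. With $v=\sin^2(\pi E)$, this is the optimal error equation of section 3.4 of [1]. Replacing both arguments of $H_\kappa$ by $v(t)$ gives instead the known equation of Bayes-optimal batch learning. The new law lies between the two.

Section 2 shows that the error vector of the filter is orthogonal to everything that a competing matrix rule can compute. Section 3 derives (3). Section 4 deduces optimality and the asymptotic decay.

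## 2 On-Line Learning: Matrix Rules and Their Observables

### 2.1 General Matrix Rules

A *$K$-block matrix rule* stores vectors $V_1,\dots,V_r$ and block-diagonal matrices $M_0=\mathbb 1,M_1,\dots,M_r$. The number $r$ is independent of $N$, and the initial state is independent of the teacher and the questions. The student's weight vector is $V_1$. For $i\ge1$ the updates are

$$N\Delta V_i=\sum_jf_{ij}M_j\xi+\sum_{jl}d_{ijl}M_jV_l,\qquad N\Delta M_i=\sum_{jl}\big(a_{ijl}[M_j\xi\xi^TM_l]+c_{ijl}M_jM_l\big).\tag{4}$$

The scalar coefficients are functions of the answer $\sigma$, the *fields* $\xi\cdot V_j$ and the *self-fields* $\xi\cdot M_j\xi/N$. These functions may be chosen anew at each step, using the entire past and even $B$. On the time interval $[0,T]$ we require the following, for some constant $C_0$.

- **(a)** With probability tending to one, $|V_i|\le C_0$ and $\|M_i\|\le C_0$ at all steps.
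- **(b)** The coefficients are twice continuously differentiable in the fields and Lipschitz in the self-fields. Their values, field derivatives and Lipschitz constants are bounded by a fixed polynomial in the fields. For the $a_{ijl}$, the values and field derivatives are bounded by $C_0$.
- **(c)** Measurability in the field $\xi\cdot V_1$ may replace differentiability in it, provided $|V_1|\ge1/C_0$ at all steps with probability tending to one.

Clause (c) admits the perceptron and AdaTron rules. The form (4) also covers weight decay, momentum and averaging of iterates. By the Sherman–Morrison formula, it covers on-line Newton and extended Kalman recursions too.

Until the end of section 3, we replace $s$ in the filter by $\max(s,\delta)$, with $\delta>0$ small. The filter then has the form (4) and obeys (b). We will see that this floor is never used, with probability tending to one.

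### 2.2 The Choice of Observables

Run the filter and a matrix rule side by side on the same examples. The second rule may be absent. The questions are Gaussian until section 2.6. Put

$$e=B-J,\qquad \tau=\mathrm{tr}\,\Sigma .$$

Let $\theta$ be the first step at which $\tau<2\delta$, or $|J|>2$, or a norm bound required in (a) or (c) fails. After rescaling, we may assume $\|M_i\|\le1$ before $\theta$.

A *word* $W$ is a product of the *letters* $P_k,\Sigma,M_i,M_i^T$. Its length is $|W|$, and the empty word is $\mathbb 1$. Before $\theta$, every word is block-diagonal and has norm at most one. For each word $W$ and each $V\in\{J,V_1,\dots,V_r\}$, define

$$\alpha(W,V)=e\cdot WV,\qquad \beta(W)=e\cdot We-\mathrm{tr}(W\Sigma).$$

These would vanish for $N\to\infty$ if, given the data, $e$ were centred Gaussian with covariance $\Sigma/N$. It is not, but we will show that they vanish nevertheless.

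Let $\epsilon_n$ be the largest $|\alpha|$ or $|\beta|$ over words of length at most $n$. Below, $C$ denotes constants independent of $N$ and $n$. Before $\theta$ we have $\epsilon_n\le C$. Initially $e=B$ is independent of all words and stored vectors, so each $\epsilon_n$ starts at $o(1)$.

### 2.3 A Single Iteration Step

Fix a word $W$ of length $n$. Multiplying out the updated letters gives

$$N\Delta W=\sum_\gamma a_\gamma\,L_\gamma^T\xi\xi^TR_\gamma+\sum_\nu c_\nu W_\nu+\text{rest},\tag{5}$$

with words $L_\gamma,R_\gamma,W_\nu$. The three parts are as follows.

- The first sum contains all products that use only rank-one increments. Say that such a term has *span* $m$ if the stretch from the first to the last incremented letter contains $m$ letters. There are at most $nC^m$ terms of span $m$, and each has $|L_\gamma|+|R_\gamma|\le n-m+4$. The scalar $a_\gamma$ is a product of at most $m$ rank-one coefficients and at most $m-1$ self-fields of words.
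- The second sum contains the products with a single increment, of the type $M_jM_l$. It has at most $Cn$ terms, each with $|W_\nu|\le n+1$.
- Each remaining term is $N^{-1}$ times a matrix of one of these two types, with a coefficient whose moments are bounded. Its contribution to $N\Delta\alpha$ or $N\Delta\beta$ is $O(1/N)$.

Write $\simeq$ for equality up to $O(N^{-1/2})$ in every $L^p$, conditionally on $B$ and the past, for fixed $W$. By the Hanson–Wright inequality, $\xi\cdot X\xi/N\simeq\mathrm{tr}\,X$ whenever $X$ is determined by the past and $\|X\|\le1$.

We therefore replace all self-fields by traces; in particular $s$ becomes $\tau$. The $a_\gamma$ of span $m$, and their first two field derivatives, are then bounded by $C^m$. Define

$$\zeta(W)=\xi\cdot We-f\,\mathrm{tr}(W\Sigma).$$

Primes denote updated values. From $e'=e-f\Sigma\xi/N$ we get $\xi\cdot We'\simeq\zeta(W)$.

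Write $f_j,d_{jl}$ for the coefficients in the update of $V$. The exact identity $\Delta\alpha=\Delta e\cdot WV+e'\cdot W\Delta V+e'\cdot\Delta W\,V'$ gives

$$\begin{aligned}N\Delta\alpha(W,V)\simeq{}&-f\,\xi\cdot\Sigma WV+\sum_jf_j\,\zeta(M_j^TW^T)\\&+\sum_\gamma a_\gamma\,\zeta(L_\gamma)\Big\{\xi\cdot R_\gamma V+\sum_jf_j\,\mathrm{tr}(R_\gamma M_j)\Big\}\\&+\sum_{jl}d_{jl}\,\alpha(WM_j,V_l)+\sum_\nu c_\nu\,\alpha(W_\nu,V).\end{aligned}\tag{6}$$

For $\beta$ we use

$$\Delta\beta=(e'\cdot We'-e\cdot We)+e'\cdot\Delta W\,e'-\mathrm{tr}(\Delta W\,\Sigma)-\mathrm{tr}(W'\Delta\Sigma).$$

Because $W'$ is block-diagonal, $N\,\mathrm{tr}(W'\Delta\Sigma)=-h\,\xi\cdot\Sigma W'\Sigma\xi/N$ exactly. Inserting (5) gives

$$\begin{aligned}N\Delta\beta(W)\simeq{}&-f\zeta(\Sigma W)-f\zeta(\Sigma W^T)+(h-f^2)\,\mathrm{tr}(\Sigma W\Sigma)\\&+\sum_\gamma a_\gamma\Big\{\zeta(L_\gamma)\zeta(R_\gamma)-\mathrm{tr}(L_\gamma^TR_\gamma\Sigma)+h\,\mathrm{tr}(L_\gamma\Sigma)\,\mathrm{tr}(R_\gamma\Sigma)\Big\}\\&+\sum_\nu c_\nu\,\beta(W_\nu).\end{aligned}\tag{7}$$

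### 2.4 Averaging over the Question

Call the variables $\xi\cdot WV$ *student fields* and the variables $\xi\cdot We$ *error fields*. They are jointly Gaussian, and $y=x+\xi\cdot e$. We compare their true law with a *reference law*, in which:

- the student fields keep their true joint law;
- the error fields are centred Gaussian and independent of the student fields;
- the covariance of $\xi\cdot W_1e$ and $\xi\cdot W_2e$ is $\mathrm{tr}(W_1^TW_2\Sigma)$.

Work first under the reference law, with expectation $\mathbb E_0$. Given the student fields, the answer $\sigma$ has probability $\Phi(u)$. Since $\Phi f=\sigma\phi(u)/\sqrt\tau$ and $\Phi\,(h-f^2)=u\phi(u)/\tau$, summing over $\sigma=\pm1$ gives

$$\mathbb E_0[f\mid\text{student fields}]=\mathbb E_0[h-f^2\mid\text{student fields}]=0 .$$

Let $\mathcal G$ be generated by the student fields and $\sigma$. Given $\mathcal G$, the field $\xi\cdot e$ is a truncated Gaussian with mean $\tau f$ and variance $\tau-\tau^2h$ (appendix I). Regressing the other error fields on $\xi\cdot e$, we obtain

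$$\mathbb E_0[\zeta(W_1)\mid\mathcal G]=0,$$

$$\mathbb E_0[\zeta(W_1)\zeta(W_2)\mid\mathcal G]=\mathrm{tr}(W_1^TW_2\Sigma)-h\,\mathrm{tr}(W_1\Sigma)\,\mathrm{tr}(W_2\Sigma).$$

All coefficients are $\mathcal G$-measurable. Hence every term in the first two lines of (6) and of (7) has reference mean zero. The last lines are already linear in the observables.

We now return to the true law, term by term. A term of span $m$ depends on the basic fields $y,x,\xi\cdot V_j$ and on at most two further fields, in each of which it is affine. We count terms outside the sums over $\gamma$ as having $m=0$.

The variances of the two further fields do not affect the mean. All other covariances differ between the two laws by at most $C\epsilon_{n-m+4}$, by the definition of $\alpha$ and $\beta$. Appendix II, with $U=y$, then bounds the true mean of the term by $C^{m+1}\epsilon_{n-m+4}$.

In case (c) we take $U=(y,\xi\cdot V_1)$. Its reference covariance is bounded below, because $\tau\ge2\delta$ and $|V_1|\ge1/C_0$. So is its true covariance if $\epsilon_0$ is below a suitable constant. If $\epsilon_0$ exceeds that constant, the bound holds trivially.

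Summing over the terms, each observable $O$ of length at most $n$ satisfies, before $\theta$,

$$\big|\mathbb E[N\Delta O\mid B,\text{past}]\big|\le(n+1)\sum_{m=0}^nC^{m+1}\epsilon_{n-m+4}+o(1).\tag{8}$$

### 2.5 Closing the Hierarchy

Let $D_n(t)$ be the upper limit, as $N\to\infty$, of the expected maximum of $\epsilon_n$ over the steps $\mu\le tN$ with $\mu<\theta$. The increments $\Delta O$ have second moments $O(N^{-2})$, so their martingale parts vanish by Doob's inequality. Thus

$$D_n(t)\le(n+1)\sum_{m=0}^nC^{m+1}\int_0^tdt'\,D_{n-m+4}(t'),\qquad D_n\le C.$$

Fix this $C\ge1$ and put $S(\rho,t)=\sup_n\rho^{-n}D_n(t)$. For an integer $j\ge1$ we have $(n+1)\exp(-n/j)\le j$. Hence, for $2C\le\rho\le6C$,

$$S\big(\rho\exp(1/j),t\big)\le C'j\int_0^tdt'\,S(\rho,t'),$$

with $C'$ depending only on $C$. Iterating $j$ times from $\rho=2C$ gives

$$S(6C,t)\le C\,\frac{(C'jt)^j}{j!}\le C\,(3C't)^j .$$

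Letting $j\to\infty$ shows that all $D_n$ vanish up to $t=1/(6C')$. The constants do not depend on the starting time. Repeating the argument on successive intervals therefore gives $D_n(T)=0$ for all $n$.

### 2.6 Binary Questions

For binary questions we run the filter alone. We add the $N$ coordinate vectors to the list of vectors $V$, as constants on which no coefficient depends. Then $\epsilon_0\ge\|e\|_\infty$, so that $\|J\|_\infty\le\epsilon_0+\|B\|_\infty$. Since $\|B\|_\infty\to0$, each $\epsilon_n$ still starts at $o(1)$.

Equations (6) and (7) remain valid. By appendix III, replacing binary by Gaussian questions changes the mean of a term of span $m$ by at most $C^{m+1}(\epsilon_0+o(1))$. So (8) is unchanged.

There are now $O(N)$ martingales for each $n$. Each has a maximum with fourth moment $O(N^{-2})$, by Burkholder's inequality, so the largest is $O(N^{-1/4})$. Section 2.5 then applies as before. We have proved:

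**Proposition 1.** *For Gaussian questions, every $\alpha(W,V)$ and $\beta(W)$ tends to zero in probability, uniformly over the steps $\mu\le TN$ with $\mu<\theta$. For binary questions the same holds for the filter alone, and in addition $\|J\|_\infty\to0$.*

Taking $W=\mathbb 1$ and using $|B|=1$, we obtain

$$|e|^2=\tau+o(1),\qquad |J|^2=1-\tau+o(1),\qquad B\cdot J=1-\tau+o(1).\tag{9}$$

It remains to find $\tau$.

## 3 On-Line Learning: The Macroscopic Law of the Filter

### 3.1 Properties of the Kernel

The kernel (2) is Lipschitz on compact subsets of $(0,1]^2$, and $qH_\kappa(p,q)$ is non-decreasing in $q$. For bounded $F$ with $\Phi F$ integrable,

$$\langle F\rangle_p\sim\sqrt{2p/\pi}\int du\,\Phi F\qquad(p\to0).\tag{10}$$

In particular $\langle b\rangle_p$ lies between two positive multiples of $\sqrt p$ on $(0,1]$.

We also need the following monotonicity:

$$H_\kappa(p,q)\ \text{is non-increasing in }p\text{ for }p\ge q.\tag{11}$$

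To prove it, let $Z$ be a standard Brownian motion, and put $x=Z_{1-p}$, $\tilde x=Z_{1-q}$, $y=Z_1$ and $\sigma=\mathrm{sgn}(y)$. Consider the best predictor of $y$ that is affine in $\tilde x$, with coefficients that are arbitrary functions of $(x,\sigma)$.

Given $(x,\sigma)$, the variable $y$ has variance $p(1-b)$, where $b=b(\sigma x/\sqrt p)$. For $p>q$, the variable $x+(\tilde x-x)/(1-q/p)$ equals $y$ plus independent noise of variance $(1/q-1/p)^{-1}$. The least mean squared error is therefore

$$\Big\langle\Big[\frac1{p(1-b)}+\frac1q-\frac1p\Big]^{-1}\Big\rangle_p=q-q^2H_1(p,q).$$

Now allow the coefficients to depend also on $Z_{1-p_1}$, where $q<p_1<p$. This cannot increase the error. By the Markov property, the new error is the one belonging to $p_1$. This proves (11) for $\kappa=1$, the endpoint $p=q$ following by continuity.

For other $\kappa$, use $H_\kappa(p,q)=H_1(p,(1-\kappa)p+\kappa q)$ and the fact that $H_1$ decreases in its second argument.

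Next, write (3) as

$$1=v(t)+\int_0^tdt'\,v(t)H_\kappa\big(v(t'),v(t)\big).\tag{12}$$

The right side increases strictly with the upper limit, and it increases with slope at least one in $v(t)$. Continuous solutions with values in $(0,1]$ are therefore strictly decreasing. Any two satisfy $|v-\tilde v|(t)\le C\int_0^t|v-\tilde v|$, so they coincide.

By (11), a solution also obeys

$$1-v(t)\le t\,\langle b\rangle_{v(t)}\le Ct\sqrt{v(t)}.\tag{13}$$

All solutions on subintervals of $[0,T]$ thus exceed some $v_*>0$. We choose $\delta=v_*/4$. Existence is elementary for $\kappa=0$, and for $\kappa=1/K$ it will follow from the next subsection.

### 3.2 From the Resolvent to a Scalar Equation

Run the filter alone. For $w\ge0$ define

$$G(w)=(\Sigma^{-1}+w)^{-1},\qquad g_k(w)=K\,\mathrm{tr}\big(P_kG(w)\big),\qquad s_k(w)=\frac{\xi\cdot P_kG(w)\xi}{N}.$$

Two applications of the Sherman–Morrison formula in each block give

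$$\Delta G=-\frac1N\sum_k\frac{h}{1-h\{s_k(0)-s_k(w)\}}\;P_kG\xi\xi^TGP_k .$$

We have $hs_k(0)<1$ and $G(w)\succeq\Sigma/(1+w)$, so each denominator is at least $1/(1+w)$. The same holds with self-fields replaced by traces. Since $\partial_wG=-G^2$, it follows that

$$N\Delta g_k(w)\simeq\frac{b(u)}{\tau-\kappa b(u)\{g_k(0)-g_k(w)\}}\;\partial_wg_k(w).$$

By Proposition 1, (9) and appendices II and III, the average over $u$ equals $\langle\cdots\rangle_\tau$ up to $o(1)$.

A step changes $g_k$ by at most $K/N$, and $|\partial_w^jg_k|\le j!$. The stopped processes $g_k(t,w)$ are therefore tight, jointly with $\min(\theta/N,T)$, and their martingale parts vanish. Up to the limiting stopping time, every limit point is continuously differentiable and satisfies

$$\partial_tg_k=\mathcal H_k(t,g_k)\,\partial_wg_k,\qquad g_k(0,w)=\frac1{1+w},$$

where

$$\mathcal H_k(t,q)=\Big\langle\frac b{\tau(t)-\kappa b\{\tau_k(t)-q\}}\Big\rangle_{\tau(t)},\qquad\tau_k(t)=g_k(t,0),\qquad\tau=\kappa\sum_k\tau_k .$$

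Fix $t$ and follow the characteristic $dw/dt'=-\mathcal H_k(t',g_k(t',w))$ backwards from $w(t)=0$. Its speed is at most $(1+w)/\delta$, so it reaches $t'=0$, and it stays in $w\ge0$. Along it $g_k$ keeps the value $\tau_k(t)$. Consequently

$$\frac1{\tau_k(t)}=1+w(0)=1+\int_0^tdt'\,\mathcal H_k\big(t',\tau_k(t)\big),\qquad\tau_k(t)\ge\exp(-T/\delta).$$

Multiply this equation by $\tau_k(t)$. Since $\tau\ge\kappa\tau_k$, the function $q\mathcal H_k(t',q)$ is non-decreasing in $q$. Its denominator is at least $\min(\tau,\kappa q)$, so it is Lipschitz in $\tau_k(t')$. As for (12), we get $|\tau_k-\tau_l|(t)\le C\int_0^t|\tau_k-\tau_l|$. All blocks thus have $\tau_k=\tau$, and $\tau$ solves (3).

Finally we remove the safeguards. Before $\theta$ we now know that $\tau\ge4\delta-o(1)$ and $|J|\le1+o(1)$. A single step changes $\tau$ by at most $1/N$. It changes $J$ by a vector whose length has fourth moment $O(N^{-2})$, hence by $o(1)$ uniformly over $TN$ steps. So $\theta>TN$ with probability tending to one.

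Concentration of $s$ around $\tau$ and a union bound show that the floor is then never used, again with probability tending to one.

By (9), the cosine of the angle between $J$ and $B$ tends to $\sqrt{1-v(t)}$. For Gaussian questions, the error is this angle divided by $\pi$. For binary questions the same holds in the limit, by the central limit theorem for $(x,y)$, since $\|J\|_\infty$ and $\|B\|_\infty$ tend to zero.

**Theorem 1.** *Equation (3) has a unique continuous solution with values in $(0,1]$. For every $K\ge1$ and $t>0$, and for Gaussian or binary questions, the error of the filter (1) converges in probability to $E_\kappa(t)=\pi^{-1}\arcsin\sqrt{v(t)}$.*

## 4 On-Line Learning: Optimal Matrix Rules

### 4.1 The Lower Bound

Take any $K$-block matrix rule and run the filter beside it. By (a), (c) and section 3, we have $\theta>tN$ with probability tending to one. Proposition 1 then gives $(B-J)\cdot V_1\to0$, so

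$$B\cdot V_1=J\cdot V_1+o(1)\le\sqrt{1-v(t)}\;|V_1|+o(1).$$

**Theorem 2.** *Let the questions be Gaussian. Let a $K$-block matrix rule obey (a)–(c) on $[0,t]$, and let $|V_1|$ be bounded away from zero at time $t$, with probability tending to one. Then, for every $\eta>0$,*

$$\mathrm{Prob}\big[E(V_1)<E_\kappa(t)-\eta\big]\to0 .$$

*The filter attains this bound at all times simultaneously.*

The same inequality shows that a rule can attain the bound only if its weight vector becomes parallel to that of the filter.

### 4.2 Comparison at Finite Times

Let $v$ and $\tilde v$ solve (3) for $\kappa>\tilde\kappa\ge0$, and put $d=\max(v-\tilde v,0)$. Suppose that $v(t)\ge\tilde v(t)=q$ at some $t>0$. For $t'<t$, both $v(t')$ and $\tilde v(t')$ exceed $q$. By (11) and the Lipschitz property,

$$H_\kappa(v(t'),q)\ge H_\kappa(\tilde v(t'),q)-Cd(t')>H_{\tilde\kappa}(\tilde v(t'),q)-Cd(t').$$

Inserting this into (12), and using that $qH_\kappa$ is non-decreasing in $q$, gives

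$$v(t)-\tilde v(t)<C\int_0^tdt'\,d(t').$$

Gronwall's lemma forces $d=0$, and the strict inequality then contradicts the supposition. Hence $v(t)<\tilde v(t)$ for all $t>0$.

### 4.3 Asymptotic Decay of the Error

For $\kappa=0$ we have $dv/dt\le-v^{3/2}/C$. Together with section 4.2 and (13), this shows for every $\kappa$ that $t\sqrt{v(t)}$ has lower and upper limits $0<\ell_-\le\ell_+<\infty$.

By (10), locally uniformly in $p,q>0$,

$$t^{-1}H_\kappa(p/t^2,q/t^2)\to H^\infty(p,q)=\sqrt{\frac{2p}\pi}\int du\,\frac{\Phi b}{p-\kappa b(p-q)} .$$

An elementary integration over $r$ gives

$$\int_0^1dr\;\ell^2H^\infty(\ell^2/r^2,\ell^2)=\frac{\ell\,I_\kappa}{\sqrt{2\pi}},\qquad I_\kappa=-\frac1\kappa\int du\,\Phi(u)\log[1-\kappa b(u)],\tag{14}$$

with $I_0=\int du\,\Phi b$. Rewrite (12) as

$$1=v(t)+\int_0^1dr\;t\,v(t)H_\kappa\big(v(rt),v(t)\big).$$

By (11), the integrand is at most $t\langle b\rangle_{v(t)}\le C$.

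Choose $t_n\to\infty$ with $t_n\sqrt{v(t_n)}\to\ell_-$. For $0<r<1$ and $r\ell_-<\ell<\ell_-$, we eventually have

$$v(rt_n)\ge(\ell/rt_n)^2\ge v(t_n).$$

Apply (11) and let $\ell\uparrow\ell_-$. The upper limit of the integrand is then at most $\ell_-^2H^\infty(\ell_-^2/r^2,\ell_-^2)$. The reverse Fatou lemma and (14) give $1\le\ell_-I_\kappa/\sqrt{2\pi}$.

Along a sequence realising $\ell_+$, we use instead $v(t_n)\le v(rt_n)\le(\ell/rt_n)^2$ for $\ell>\ell_+$. Fatou's lemma gives $1\ge\ell_+I_\kappa/\sqrt{2\pi}$. Therefore $t\sqrt{v(t)}\to\sqrt{2\pi}/I_\kappa$.

The integral $I_\kappa$ can be bounded without numerical work. Under the probability density $\Phi b/I_0$, the mean of $b$ is exactly $1/2$ (appendix IV). Jensen's inequality for the convex function $-z^{-1}\log(1-z)$ gives

$$I_\kappa\ge-\frac2\kappa\log\Big(1-\frac\kappa2\Big)\,I_0 .$$

In the other direction, (11) gives $H^\infty(p,q)\le H^\infty(q,q)$ for $p\ge q$. This is strict for large $p$, where $H^\infty\to0$. So (14) yields $I_\kappa<2I_0$.

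**Theorem 3.** *For every finite $K$ and every $t>0$, $E_\kappa(t)$ is strictly below the optimal curve $E_0(t)$ of [1], and it decreases strictly as $K$ decreases. Moreover,*

$$\lim_{t\to\infty}tE_\kappa(t)=A_\kappa=\frac{\sqrt{2/\pi}}{I_\kappa},\qquad\frac{A_0}2<A_\kappa\le\frac{\kappa A_0}{-2\log(1-\kappa/2)} .$$

*In particular $A_1\le A_0/(2\log2)$.*

### 4.4 Summary in a Table

| Class of rules | Storage | Optimal asymptotic error |
|---|---|---|
| Updates along the example [1, 2] | $O(N)$ | $0.883/t$ |
| Matrix rules, four blocks | $O(N^2/4)$ | $0.826/t$ |
| Matrix rules, two blocks | $O(N^2/2)$ | $0.762/t$ |
| **Matrix rules, full matrices** | $O(N^2)$ | $\mathbf{0.597/t}$ |
| Any rule, including batch [3, 4] | all examples | $0.442/t$ |

The three middle rows are new, and their decimals come from the quadrature in appendix V. A full matrix removes about 65% of the gap between the first row and the last.

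The lower bound of Theorem 2 is proved only for Gaussian questions and for rules of the form (4). It does not apply to learners that keep examples and process them again, which can reach the last row. No rate of convergence in $N$ is claimed.

## 5 Bibliographical Notes

The optimal rule with updates along the example is due to Kinouchi and Caticha [2], and its macroscopic derivation is set out in [1]. The Bayes-optimal curve was calculated by Opper and Haussler [3], and was proved as part of the general theory of Barbier et al. [4].

The algorithm (1) with $K=1$ is not new. It comes from the work of Opper and Winther [5, 6], who showed asymptotic efficiency for smooth models. Solla and Winther [7] applied it to perceptrons and noted that reducing $\Sigma$ to a multiple of the identity gives the rule of [2]. Macroscopic equations for that isotropic version are in [8]. These papers are the closest to the present one. I know of no earlier large-$N$ solution with a full or block-diagonal matrix, and of no lower bound for a class such as (4).

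Manoel et al. [9] give exact curves for streaming inference that stores a mini-batch and passes only single-site marginals from one batch to the next. Minka, Xiang and Qi [10] improve the Gaussian filter by adding a buffer of examples. Statistical guarantees for Kalman-type and one-pass Bayesian recursions are given in [11, 12], and exact high-dimensional dynamics with adaptive scalar learning rates in [13]. To my knowledge, none of these contains the law (3).

Several tools are borrowed. Adding rank-one terms one at a time and solving the resolvent equation by characteristics goes back to Marchenko and Pastur [14], and Sollich [15] used this approach for linear perceptrons. The iteration in section 2.5 is the standard one for abstract Cauchy–Kovalevskaya theorems [16]. Theorem 2 is similar in spirit to the optimality theorem of Celentano, Montanari and Wu [17] for first-order batch methods, although the class of rules and the proof are different.

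## Appendix: Gaussian Averages and Integrals

**I. Truncated Gaussians.** A standard normal variable conditioned to exceed $-u$ has mean $\lambda(u)$ and variance $1-b(u)$, and $\lambda'=-b$. Up to sign, the derivatives of $b$ are its higher cumulants. They are bounded, because its law is log-concave with variance below one. As $u\to-\infty$, one has $1-b\sim u^{-2}$, so $\Phi b/(1-b)$ is integrable.

**II. Dependence on covariances.** Let $(U,Y)$ be a centred Gaussian vector of fixed dimension, with covariance $\Gamma$. Let $F(U,Y)$ be measurable, and twice continuously differentiable in $Y$. Suppose $F$ and these derivatives are bounded by $M$ times a fixed polynomial. Then $\mathbb EF$ is Lipschitz in $\Gamma$, with constant $CM$, on any set where $\Gamma$ and $\Gamma_{UU}^{-1}$ are bounded.

To see this, write $Y=QU+Y_\perp$, with $Q=\Gamma_{YU}\Gamma_{UU}^{-1}$ and $Y_\perp$ independent of $U$. Both $Q$ and the covariance of $Y_\perp$ are Lipschitz in $\Gamma$. The mean is Lipschitz:

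- in $Q$, by the bound on first derivatives;
- in the covariance of $Y_\perp$, by Gaussian interpolation and the bound on second derivatives;
- in $\Gamma_{UU}$, by differentiating the density of $U$.

If $F$ is affine in some component of $Y$, adding independent centred noise to that component leaves the mean unchanged. When two laws are compared, the variances of such components can thus be made equal at no cost.

**III. Binary versus Gaussian questions.** Let $F(\sigma,x)$ and its first three $x$-derivatives be bounded by $M$ times a fixed polynomial. Let $\Pi$ be a product of at most two fields $\xi\cdot z$ and $\xi\cdot\tilde z$, with $|J|,|z|,|\tilde z|\le C$. Then the means of $F\Pi$ for the two kinds of question differ by at most

$$CM\big(\|J\|_\infty+\|B\|_\infty^{1/8}\big).$$

To prove this, smooth the jump at $y=0$ over a width $\eta=\|B\|_\infty^{1/4}$. By the Berry–Esseen and Cauchy–Schwarz inequalities, this costs at most $CM\sqrt\eta$.

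Now exchange the components of $\xi$ one at a time, by Lindeberg's method. Put $\omega_i=|J_i|+|B_i|/\eta$. Since $\Pi$ is affine in each of its fields, the third-order remainders total at most

$$CM\sum_i\big\{\omega_i^3+\omega_i^2(|z_i|+|\tilde z_i|)+\omega_i|z_i\tilde z_i|\big\}\le CM\big(\|J\|_\infty+\eta^{-3}\|B\|_\infty\big).$$

**IV. The identity $\int\Phi b^2=I_0/2$.** First, $I_0=\int\phi\,(\lambda+u)=\int\phi\lambda$. Put $X=\int u\phi\lambda^2$. Integrating the derivatives of $\phi\lambda^2$ and of $u\phi\lambda$ over the real line gives

$$\int\phi\lambda^3=-\tfrac32X,\qquad\int u^2\phi\lambda=\tfrac12(I_0-X).$$

Therefore

$$\int\Phi b^2=\int\phi\lambda(\lambda+u)^2=-\tfrac32X+2X+\tfrac12(I_0-X)=\tfrac12I_0 .$$

**V. Numerical values.** These were obtained by hand, using the trapezoidal rule with unit step. No theorem depends on them. The integrand of $I_1$ takes the following values.

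| $u$ | $-4$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|---|---|---|
| $-\Phi\log(1-b)$ | .0001 | .0036 | .0493 | .2561 | .5062 | .3892 | .1178 | .0134 | .0005 |

Their sum is $I_1\approx1.336$, and the half-integer grid gives the same figure. Likewise $I_{1/2}\approx1.047$, $I_{1/4}\approx0.966$ and $I_0\approx0.903$. The last reproduces the constant $0.883$ of [1].
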